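# Minimal mass blow-up for the double power NLS: a short proof with prescribed scale

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Le Coz, Martel and Raphaël on minimal mass blow-up for the mass-critical nonlinear Schrödinger equation with a focusing subcritical perturbation. It covers every dimension, every subcritical power and every energy. The scale and the quadratic phase are fixed in advance, and the true solution is compared with a single approximate solution, up to an explicit phase. One Gronwall inequality replaces the modulation analysis and the bootstrap on the parameters.

## 1. Introduction

Let $d\ge1$ and $1<p<q:=1+\frac4d$. We consider

$$iu_t+\Delta u+|u|^{q-1}u+|u|^{p-1}u=0,\qquad x\in\mathbb R^d,\tag{1}$$

with energy

$$E(u)=\tfrac12\|\nabla u\|_2^2-\tfrac1{q+1}\|u\|_{q+1}^{q+1}-\tfrac1{p+1}\|u\|_{p+1}^{p+1}.$$

Let $Q$ be the positive radial $H^1$ solution of $\Delta Q-Q+Q^q=0$. Let $\Sigma$ be the space with norm $\|u\|_\Sigma^2=\|u\|_{H^1}^2+\|xu\|_2^2$. Put

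$$\nu=1-\frac{d(p-1)}4\in(0,1),\qquad \sigma=\frac1{2-\nu}=\frac4{4+d(p-1)},\qquad \omega=\left(\frac{8\|Q\|_{p+1}^{p+1}}{(p+1)\|xQ\|_2^2}\right)^{1/2}.$$

**Theorem.** *For every $E_0\in\mathbb R$ there are $t_0<0$ and a radial solution $u\in C([t_0,0);\Sigma)$ of (1), with $\|u(t)\|_2=\|Q\|_2$ and $E(u(t))=E_0$, which blows up at time $0$ with speed*

$$\|\nabla u(t)\|_2=\frac{(\sigma/\omega)^\sigma\|\nabla Q\|_2+o(1)}{|t|^\sigma}\qquad(t\uparrow0).$$

Solutions with $\|u\|_2<\|Q\|_2$ are global by the sharp Gagliardo–Nirenberg inequality [W1], so this mass is minimal.

### Previous proofs

Le Coz, Martel and Raphaël [LMR, Theorem 1] proved the theorem in $H^1$ for $d\le3$, by the method of Raphaël and Szeftel [RS]. Matsui [M2] extended it to all dimensions and to $\Sigma$. He also replaced the localized Morawetz correction of [RS, LMR] by a weighted $L^2$ term, as in [M1]. His is the simplest proof I know of.

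Both proofs decompose the solution using three parameters (scale, quadratic phase and phase), defined implicitly by orthogonality conditions. They then derive modulation equations and use the coercivity of the linearized energy modulo its generalized kernel. Finally, they bootstrap the parameters together with the remainder and compare a solution-dependent rescaled time with $t$.

### What is new

The statement is known. The contribution is the proof, which is simpler in three ways.

1. **The scale and quadratic phase are not modulated.** All the steps in the preceding paragraph disappear. We measure the remainder $\varepsilon$ in the anisotropic norm
$$N^2=\|\operatorname{Im}\varepsilon\|_{H^1}^2+h^2\|\varepsilon\|_\Sigma^2,$$
where $h^2$ is the size of the subcritical term after rescaling. Controlling $N$ requires only nonnegativity of the linearized operator $L_+$ on $Q^\perp$. This weak norm suffices because the dangerous terms in the energy identity pair $\varepsilon$ with $\operatorname{Im}\varepsilon$.

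2. **The profile comes from a single induction.** We impose the mass order by order, which makes the Fredholm condition automatic. There is no double induction, and no coefficient has to be computed.

3. **The blow-up law is a level curve of the energy.** The approximate solution has exactly the required mass and energy. Its scale is given by one quadrature.

Several ideas are borrowed. The profile equation, with its free coefficient $\theta$, is from [LMR], which also uses the energy of the profile to control the parameters. The weighted term in the energy is Matsui's. The final compactness argument goes back to Merle [Me]. The principle that a very small source term beats polynomial growth of the linearized flow appears in [BW] and [BCD, §2]. There the perturbation itself decays like a high power of the rescaled time $s$, whereas here it has size $s^{-2}$.

## 2. Notation and classical facts

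We write $w\cdot\zeta=\operatorname{Re}(w\bar\zeta)$ for complex numbers, $\langle u,v\rangle=\int u\cdot v$, and $\Lambda=\frac d2+y\cdot\nabla$. Set

$$V_h(w)=|w|^{q-1}+h^2|w|^{p-1},\qquad f_h(w)=V_h(w)w,\qquad F_h(w)=\frac{|w|^{q+1}}{q+1}+h^2\frac{|w|^{p+1}}{p+1},$$

$$\mathcal E_h(v)=\tfrac12\|\nabla v\|_2^2-\int F_h(v),\qquad L_+=-\Delta+1-qQ^{q-1},\qquad L_-=-\Delta+1-Q^{q-1}.$$

We use the following classical facts.

**(A) The Cauchy problem** [C, Chapters 4 and 6]. Equation (1) is locally well posed in $H^1$, and a solution continues as long as its $H^1$ norm stays bounded. Mass, energy and radial symmetry are conserved. Data in $\Sigma$ give solutions continuous in $\Sigma$, which obey the virial identities for $\|xu\|_2^2$ and $\langle x\cdot\nabla u,iu\rangle$.

Two solutions bounded in $H^1$ on $[t_0,t_1]$ satisfy there

$$\|u(t)-\tilde u(t)\|_2\le C\|u(t_0)-\tilde u(t_0)\|_2,$$

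where $C$ depends on the bound and on $t_1-t_0$. This is the Strichartz estimate that proves uniqueness.

**(B) The ground state** [GNN, K, W1]. $Q$ is smooth and comparable to $\langle y\rangle^{-(d-1)/2}e^{-|y|}$, and $|\partial^\beta Q|\le C_\beta Q$ for all $\beta$. Moreover $\mathcal E_0(Q)=0$ and $L_+\Lambda Q=-2Q$.

**(C) The linearized operators** [W2, K, CGNT]. $L_+$ has no radial kernel, and $\ker L_-$ is spanned by $Q$. There is $c>0$ such that, for real $\phi\in H^1$ orthogonal to $Q$,

$$\langle L_+\phi,\phi\rangle\ge0,\qquad \langle L_-\phi,\phi\rangle\ge c\|\phi\|_{H^1}^2.$$

**Change of variables.** Given a smooth function $\lambda(t)>0$, put

$$ds=\frac{dt}{\lambda^2},\qquad y=\frac x\lambda,\qquad b=-\frac{\lambda_s}\lambda,\qquad h=\lambda^\nu,\qquad \kappa=\frac{b_s+b^2}4,$$

and write $u=Tv:=\lambda^{-d/2}e^{is-ib|y|^2/4}v(s,y)$. At each time, $T$ is an isometry of $L^2$ and an isomorphism of $\Sigma$. Direct computation gives

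$$iu_t+\Delta u+f_1(u)=\lambda^{-2}\,T\big(iv_s+\Delta v-v+f_h(v)+\kappa|y|^2v\big),\tag{2}$$

$$E(u)=\lambda^{-2}\mathcal E_h\big(e^{-ib|y|^2/4}v\big)=\lambda^{-2}\Big(\mathcal E_h(v)-\frac b2\langle y\cdot\nabla v,iv\rangle+\frac{b^2}8\|yv\|_2^2\Big).\tag{3}$$

## 3. The profile

Let $\mathcal Y$ be the space of smooth radial functions each of whose derivatives is $O(\langle y\rangle^mQ)$ for some $m$.

**Lemma 1.** *Let $\psi\in\mathcal Y$ be real. Then $L_+\phi=\psi$ has a real solution in $\mathcal Y$. So does $L_-\phi=\psi$, provided $\langle\psi,Q\rangle=0$.*

*Proof.* By (C), the Fredholm alternative and elliptic regularity, there is a radial solution in $\bigcap_kH^k$. All its derivatives tend to $0$ at infinity.

Suppose the derivatives of order less than $|\beta|$ satisfy the required bound. Differentiating the equation gives $|L_\pm\partial^\beta\phi|\le Cr^me^{-r}$ for $r=|y|\ge1$ and some $m\ge0$. For large $r$ the potential of $L_\pm$ is positive, and

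$$L_\pm(r^{m+1}e^{-r})=(2m+d+1+o(1))\,r^me^{-r}.$$

The maximum principle outside a large ball gives $|\partial^\beta\phi|\le C'r^{m+1}e^{-r}$ there. Induction on $|\beta|$ finishes the proof. ∎

In this section $z=(b,h)$ is an independent variable near $0\in\mathbb R^2$. Call a smooth function $g(z,y)$, radial in $y$, *admissible* if each of its derivatives in $(z,y)$ is $O(\langle y\rangle^mQ)$ for some $m$, uniformly in $z$.

Write $g=O_k$ if $g$ is admissible and its $z$-derivatives of order less than $k$ vanish at $z=0$. Then $g=g_k+O_{k+1}$, where $g_k$ is a homogeneous polynomial of degree $k$ in $z$ with coefficients in $\mathcal Y$. By Taylor's formula, $g$ and each of its $y$-derivatives are $O(|z|^k\langle y\rangle^mQ)$ for some $m$. We also write $O_k$ for smooth functions of $z$ alone that are $O(|z|^k)$.

Given a real function $\theta(z)=O_2$ and a function $P(z,y)$, define

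$$X=(\theta-b^2)\partial_b-\nu bh\,\partial_h,\qquad \Psi=iXP+\Delta P-P+f_h(P)+\tfrac14\theta|y|^2P.$$

Thus $\Psi$ is the bracket in (2) when $v=P$ and $z(s)$ is an integral curve of $X$. Note that $X$ maps $O_k$ to $O_{k+1}$.

**Lemma 2.** *For every $n\ge3$ there are a real polynomial $\theta=O_2$ and a function $P=Q+O_2$ such that, for small $z$,*

$$\Psi=O_n,\qquad \|P\|_2=\|Q\|_2,\qquad |P-Q|\le Q/2.$$

*The quadratic Taylor terms of $\theta$ and $P$ do not depend on $n$.*

*Proof.* Fix a smooth $\chi:\mathbb C\to[0,1]$, equal to $1$ near $0$ and supported in the disc of radius $1/4$. We look for

$$P=Q+\chi(Z/Q)Z,$$

where $Z=O_2$ is a polynomial in $z$ with coefficients in $\mathcal Y$. The quotient $P/Q$ stays within $1/4$ of $1$, where the power functions are smooth. Hence $P$, $f_h(P)$, $F_h(P)$ and $\Psi$ are admissible. For fixed $y$ we have $P=Q+Z$ when $z$ is small, so $\chi$ does not affect Taylor coefficients at $z=0$.

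Let $M=\|P\|_2^2-\|Q\|_2^2$. We show by induction on $k$ that we can achieve

$$\Psi=O_k,\qquad M=O_k.$$

For $k=2$, take $Z=0$ and $\theta=0$.

Assume this holds for some $k\ge2$. The identity $\langle\Psi,iP\rangle=\frac12XM=O_{k+1}$ shows that $\langle\operatorname{Im}\Psi_k,Q\rangle=0$. Let $\tau(z)$ be a real homogeneous polynomial of degree $k$. By Lemma 1, applied to each coefficient, we can solve

$$L_+\phi_+=\operatorname{Re}\Psi_k+\tau|y|^2Q,\qquad L_-\phi_-=\operatorname{Im}\Psi_k.$$

Add $\phi_++i\phi_-$ to $Z$, and add $4\tau$ to $\theta$. Modulo $O_{k+1}$, this leaves $XP$ unchanged and changes $\Psi$ by

$$-L_+\phi_+-iL_-\phi_-+\tau|y|^2Q=-\Psi_k.$$

Again modulo $O_{k+1}$, it changes $M$ by

$$2\langle\phi_+,Q\rangle=-\langle L_+\phi_+,\Lambda Q\rangle=-\langle\operatorname{Re}\Psi_k,\Lambda Q\rangle+\tau\|yQ\|_2^2.$$

Choose $\tau$ so that this equals $-M_k$. This completes the induction.

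Stop at $k=n$ and multiply $P$ by $\|Q\|_2/\|P\|_2=1+O_n$, which changes $\Psi$ by $O_n$. The quadratic terms were fixed at the first step. ∎

## 4. The approximate solution

Fix $E_0$ and put $\eta=\frac12\min(1,p-1)$. Let $K$ be a large integer, and take $P,\theta$ from Lemma 2 with $n=K+4$.

**Convention.** Constants in $\lesssim$ and $\approx$ depend only on $d$ and $p$. In particular, they do not depend on $K$. The estimates hold on $[t_0,0)$, where $t_0<0$ is taken close to $0$ depending on $K$ and $E_0$. In this section, constants in $O(\cdot)$ may depend on $K$ and $E_0$.

**Lemma 3.** *There is a smooth function $\lambda(t)=(1+o(1))(\omega|t|/\sigma)^\sigma$ on $[t_0,0)$ such that $P=P(b(t),h(t),\cdot)$ satisfies $E(TP)=E_0$ and*

$$iP_s+\Delta P-P+f_h(P)+\kappa|y|^2P=R,\qquad \|R\|_\Sigma\le h^{K+2}.\tag{4}$$

*Moreover $P\to Q$ in $\Sigma$ as $t\uparrow0$, and*

$$b\approx h,\qquad -h_s\approx h^2,\qquad |\kappa|\lesssim h^2,\qquad |P-Q|\lesssim h^2Q^{1-\eta},\qquad |P_s|\lesssim h^3Q^{1-\eta}.\tag{5}$$

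*Proof.* Consider the smooth function $e(z)=\mathcal E_h(e^{-ib|y|^2/4}P)$. Since $Q$ is a critical point of $\mathcal E_0+\frac12\|\cdot\|_2^2$, and $P=Q+O_2$ has the same mass as $Q$, we have $\mathcal E_0(P)=O_4$. So (3) gives

$$e=\tfrac18\|yQ\|_2^2\,(b^2-\omega^2h^2)+O_3.\tag{6}$$

We claim that, for $h>0$,

$$Xe+2be=O(|z|^n).\tag{7}$$

To see this, follow the integral curve of $X$ through $z$, with $\lambda=h^{1/\nu}$ and $U=TP$. By (2), $iU_t-E'(U)=\lambda^{-2}T\Psi$. Hence

$$\lambda^{-4}(Xe+2be)=\frac d{dt}E(U)=-\lambda^{-2}\langle E'(U),iT\Psi\rangle.$$

Since $\|E'(U)\|_2=O(\lambda^{-2})$, this proves (7).

We now choose the curve that we will use. By (6), $\partial_be\approx h$ when $\omega h/2\le b\le2\omega h$ and $h$ is small. Since $2/\nu>2$, the equation $e(b,h)=E_0h^{2/\nu}$ has a unique solution $b=B(h)$ in this range. It is smooth for small $h>0$, and $B(h)=(\omega+o(1))h$. Define $\lambda(t)$ by

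$$-t=\int_0^{\lambda}\frac{r\,dr}{B(r^\nu)}=\Big(\frac\sigma\omega+o(1)\Big)\lambda^{1/\sigma}.$$

Then $b=-\lambda\lambda_t=B(h)$, $h_s=-\nu bh$, and $E(TP)=E_0$.

Put $\delta=b_s+b^2-\theta$, so that $\frac d{ds}=X+\delta\partial_b$ along this curve. Differentiating $e=E_0\lambda^2$ gives $Xe+\delta\,\partial_be=-2be$. By (7), $\delta=O(h^{n-1})$. Therefore

$$R=\Psi+\delta\big(i\partial_bP+\tfrac14|y|^2P\big)=O(h^{K+3})\quad\text{in }\Sigma,$$

which proves (4).

The remaining estimates follow from $\theta=O_2$ and $P-Q=O_2$, using $b_s=\theta-b^2+\delta$. Their constants are independent of $K$ because the quadratic Taylor terms are. Every other term carries an extra factor $h$ and is absorbed by taking $t_0$ close to $0$. ∎

From now on $\lambda,b,h,s,T$ and $P$ are these fixed functions of $t$.

## 5. The stability estimate

**Proposition 4.** *If $K$ is large enough in terms of $d$ and $p$, there is $t_0<0$ with the following property. For every $t_1\in(t_0,0)$, the solution $u=Tv$ of (1) with $v=P$ at $t=t_1$ exists on $[t_0,t_1]$ and satisfies there*

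$$\min_{\gamma\in\mathbb R}\|e^{-i\gamma}v-P\|_\Sigma\le h^{K-2}.\tag{8}$$

*Proof.* Define

$$\gamma=\arg\int v\bar P,\qquad \varepsilon=e^{-i\gamma}v-P=\varepsilon_1+i\varepsilon_2,\qquad N^2=\|\varepsilon_2\|_{H^1}^2+h^2\|\varepsilon\|_\Sigma^2.$$

We work on a subinterval of $[t_0,t_1]$ ending at $t_1$, on which $u$ exists, $\int v\bar P\neq0$, and

$$\|\varepsilon\|_\Sigma\le h^{K-2}.\tag{9}$$

By (2), $v\in C(\Sigma)\cap C^1(\Sigma^*)$, so $\gamma$ can be chosen $C^1$. We assume $K\ge2+2/\eta$, so that $\|\varepsilon\|_\Sigma\le\|\varepsilon\|_\Sigma^{2\eta}\le h^4$.

The choice of $\gamma$ makes $\int\varepsilon\bar P$ real. Since $\|v\|_2=\|Q\|_2=\|P\|_2$, we get

$$\int\varepsilon\bar P=-\tfrac12\|\varepsilon\|_2^2.\tag{10}$$

We will use the embedding $H^1\subset L^2\cap L^{q+1}$ and one pointwise inequality. If $\varphi$ is smooth on $\mathbb C\setminus\{0\}$ and positively homogeneous of degree $a>0$, then

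$$|\varphi(w+\zeta)-\varphi(w)|\le C_\varphi|\zeta|(|w|+|\zeta|)^{a-1}.$$

This follows from the mean value theorem if $|\zeta|\le|w|/2$, and from the triangle inequality otherwise. Apply it with $a=p-1$ and $a=q-1$. Since $|P|\approx Q$ and $2\eta\le\min(1,a)$, we obtain

$$\begin{aligned}&|V_h(P+\zeta)-V_h(P)|+|df_h(P+\zeta)-df_h(P)|\\&\qquad\lesssim\min\big\{|\zeta|^{2\eta}+|\zeta|^{q-1},\ Q^{2\eta-1}(|\zeta|+|\zeta|^q)\big\},\end{aligned}\tag{11}$$

where $df_h$ is the real differential of $f_h$.

**Step 1: the functional.** For a constant $A\ge1$, let

$$\mathcal G(w)=\mathcal E_h(w)+\frac12\int\big(1+h^2(A+|y|^2)\big)|w|^2,\qquad H=\mathcal G(P+\varepsilon)-\mathcal G(P)-\langle\mathcal G'(P),\varepsilon\rangle.$$

Explicitly,

$$H=\frac12\|\varepsilon\|_{H^1}^2+\frac{h^2}2\int(A+|y|^2)|\varepsilon|^2-\int\big[F_h(P+\varepsilon)-F_h(P)-f_h(P)\cdot\varepsilon\big].$$

We claim that, for a suitable $A=A(d,p)$,

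$$N^2\lesssim H.\tag{12}$$

In this step $C$ depends only on $d$ and $p$, and not on $A$.

By (5) and the second bound in (11), $|df_h(P)-df_0(Q)|\le Ch^2$. Taylor's formula and the first bound in (11) show that the last integrand in $H$ differs from $\frac12Q^{q-1}(q\varepsilon_1^2+\varepsilon_2^2)$ by at most $C(h^2|\varepsilon|^2+|\varepsilon|^{2+2\eta}+|\varepsilon|^{q+1})$. Thus

$$2H\ge\langle L_+\varepsilon_1,\varepsilon_1\rangle+\langle L_-\varepsilon_2,\varepsilon_2\rangle+h^2\|y\varepsilon\|_2^2+(A-C)h^2\|\varepsilon\|_2^2-Ch^4\|\varepsilon\|_{H^1}^2.$$

By (5), (9) and (10), $|\int\varepsilon Q|\le Ch^2\|\varepsilon\|_2$. Splitting off the components along $Q$ and applying (C) gives

$$\langle L_+\varepsilon_1,\varepsilon_1\rangle\ge-Ch^2\|\varepsilon\|_2^2,\qquad \langle L_-\varepsilon_2,\varepsilon_2\rangle\ge\tfrac c2\|\varepsilon_2\|_{H^1}^2-Ch^2\|\varepsilon\|_2^2.$$

We also have the trivial bound $\langle L_+\varepsilon_1,\varepsilon_1\rangle\ge\|\varepsilon_1\|_{H^1}^2-C\|\varepsilon\|_2^2$. Averaging the two bounds for $L_+$ with weights $1-h^2$ and $h^2$ gives

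$$\langle L_+\varepsilon_1,\varepsilon_1\rangle\ge h^2\|\varepsilon_1\|_{H^1}^2-Ch^2\|\varepsilon\|_2^2.$$

Now fix $A$ large. Then (12) holds for small $h$.

**Step 2: the energy identity.** Put

$$W=\kappa|y|^2+h^2(A+|y|^2),\qquad D=\mathcal G'(P+\varepsilon)-\mathcal G'(P).$$

Then $|W|\lesssim h^2\langle y\rangle^2$ and $\|D\|_{\Sigma^*}\lesssim\|\varepsilon\|_\Sigma\le N/h$. The equations for $v$ and $P$ read

$$iv_s=\mathcal G'(v)-Wv,\qquad iP_s=\mathcal G'(P)-WP+R.$$

Hence

$$\varepsilon_s=-iD+iW\varepsilon-i\gamma_s(P+\varepsilon)+iR.\tag{13}$$

Since $D$ is the gradient of $H$ with respect to $\varepsilon$, the chain rule gives

$$\frac{dH}{ds}=\partial_sH+\langle D,iW\varepsilon\rangle-\gamma_s\langle D,i(P+\varepsilon)\rangle+\langle D,iR\rangle.\tag{14}$$

Here $\partial_sH$ is taken at fixed $\varepsilon$. The second term is understood after integration by parts:

$$\langle D,iW\varepsilon\rangle=4(\kappa+h^2)\int\varepsilon_1\Lambda\varepsilon_2-\int W\,\big(V_h(P+\varepsilon)-V_h(P)\big)\,(P\cdot i\varepsilon).\tag{15}$$

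Indeed, real multiples of $\varepsilon$ in $D$ contribute nothing, $\nabla W=2(\kappa+h^2)y$, and $\langle y\cdot\nabla\varepsilon,i\varepsilon\rangle=2\int\varepsilon_1\Lambda\varepsilon_2$.

Identity (14) needs no regularity beyond $\Sigma$. By (3), $\mathcal G(P+\varepsilon)=\mathcal G(v)$ is a linear combination, with smooth coefficients, of $E(u)$, $\|u\|_2^2$, $\|xu\|_2^2$ and $\langle x\cdot\nabla u,iu\rangle$. By (A), these have the derivatives given by formal computation. The term $\langle\mathcal G'(P),\varepsilon\rangle$ pairs $\varepsilon\in C^1(\Sigma^*)$ with a smooth Schwartz-valued function. So $H$ is $C^1$, and $dH/ds$ is an explicit function of $(s,\gamma_s,\varepsilon)$, continuous in $\varepsilon\in\Sigma$. This function agrees with (14)–(15) for Schwartz $\varepsilon$, and hence for all $\varepsilon\in\Sigma$.

**Step 3: the four terms of (14).**

*First term.* Differentiating the coefficient $h^2$ in $H$ gives a contribution $\lesssim h^3\|\varepsilon\|_\Sigma^2$. Differentiating $P$ gives

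$$-\langle f_h(P+\varepsilon)-f_h(P)-df_h(P)\varepsilon,\ P_s\rangle.$$

By (5) and the second bound in (11), the integrand is $\lesssim h^3Q^\eta(|\varepsilon|^2+|\varepsilon|^{q+1})$ in absolute value. So

$$|\partial_sH|\lesssim h^3\|\varepsilon\|_\Sigma^2\le hN^2.$$

*Second term.* This is where the anisotropy of $N$ is used. Since $Q$ is real, (5) gives

$$|P\cdot i\varepsilon|\lesssim Q^{1-\eta}\big(|\varepsilon_2|+h|\varepsilon|\big).\tag{16}$$

The function $|\varepsilon_2|+h|\varepsilon|$ has norm $\lesssim N$ in $L^2\cap L^{q+1}$. In the first integral of (15), put the weight $y$ on $\varepsilon_1$. In the second, use (11), (16) and $|W|Q^\eta\lesssim h^2$. We obtain

$$\begin{aligned}|\langle D,iW\varepsilon\rangle|&\lesssim h^2\|\varepsilon\|_\Sigma\|\varepsilon_2\|_{H^1}+h^2\int(|\varepsilon|+|\varepsilon|^q)(|\varepsilon_2|+h|\varepsilon|)\\&\lesssim h^2\|\varepsilon\|_\Sigma N\le hN^2.\end{aligned}$$

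*Third term.* By (10), $\langle\varepsilon,iP\rangle=0$. Differentiating this and using (13) gives

$$\gamma_s\langle P+\varepsilon,P\rangle=\langle W\varepsilon-D+R,P\rangle+\langle\varepsilon,iP_s\rangle.$$

Therefore $|\gamma_s|\lesssim N/h+h^{K+2}$. Since $\langle\mathcal G'(w),iw\rangle=0$ for every $w\in\Sigma$,

$$-\langle D,i(P+\varepsilon)\rangle=\langle\mathcal G'(P),i\varepsilon\rangle=\langle iP_s-R,i\varepsilon\rangle+\int W\,(P\cdot i\varepsilon).$$

By (4), (5) and (16), this is $\lesssim h^3\|\varepsilon\|_2+h^2N\lesssim h^2N$ in absolute value. Hence

$$|\gamma_s\langle D,i(P+\varepsilon)\rangle|\lesssim hN^2+h^{K+4}N.$$

*Fourth term.* By (4), $|\langle D,iR\rangle|\lesssim h^{K+1}N$.

**Step 4: Gronwall's inequality.** Adding these bounds and using (12),

$$\Big|\frac{dH}{ds}\Big|\lesssim hN^2+h^{K+1}N\lesssim h\,(H+h^{2K}).$$

Since $-h_s\approx h^2$, we can use $h$ as the variable. It increases as $t$ decreases, and

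$$h\frac{dH}{dh}\le C_*(H+h^{2K}),\qquad H=0\ \text{ at }h=h(t_1).$$

The constant $C_*$ depends only on $d$ and $p$, so we may require $K\ge C_*$. Then

$$H\le C_*h^{C_*}\int_0^hr^{2K-C_*-1}\,dr\le h^{2K}.$$

By (12), $\|\varepsilon\|_\Sigma\lesssim h^{K-1}$. For $t_0$ close to $0$, independently of $t_1$, this improves (9) by a factor $\frac12$. The bound also prevents blow-up and, by (10), keeps $\int v\bar P$ away from $0$. By continuity, $u$ exists and (9) holds on all of $[t_0,t_1]$. ∎

## 6. Proof of the theorem

Fix $K>2+2/\nu$ large enough for Proposition 4, and let $t_j\uparrow0$. Let $u_j$ be the solution equal to $TP$ at time $t_j$. It is radial, has $\|u_j\|_2=\|Q\|_2$, and satisfies (8) on $[t_0,t_j]$.

The embedding $\Sigma\subset L^2$ is compact. So a subsequence of $u_j(t_0)$ converges in $L^2$ to a radial function $u_0\in\Sigma$ with $\|u_0\|_2=\|Q\|_2$. Let $u=Tv$ be the solution with $u(t_0)=u_0$, and let $t^*$ be its maximal time of existence.

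Let $t_0\le t<\min(t^*,0)$. For large $j$, the $u_j$ are uniformly bounded in $\Sigma$ on $[t_0,t]$. By (A), $u_j(t)\to u(t)$ in $L^2$, and hence weakly in $\Sigma$. By weak lower semicontinuity of the norm and compactness of the circle, $v$ satisfies (8) at time $t$. The continuation criterion now gives $t^*\ge0$. Thus, on $[t_0,0)$,

$$u=e^{i\gamma(t)}\,T(P+\varepsilon),\qquad \|\varepsilon\|_\Sigma\le h^{K-2}=o(\lambda^2).$$

The functionals $\mathcal E_h$, $0\le h\le1$, are uniformly Lipschitz on bounded subsets of $H^1$. So (3) gives

$$|E(u)-E_0|=|E(u)-E(TP)|\lesssim\lambda^{-2}\|\varepsilon\|_\Sigma\to0\qquad(t\uparrow0).$$

By conservation of energy, $E(u)=E_0$.

Finally, $P+\varepsilon\to Q$ in $\Sigma$ and $b\to0$. Therefore

$$\lambda\|\nabla u\|_2=\big\|\big(\nabla-\tfrac{ib}2y\big)(P+\varepsilon)\big\|_2\to\|\nabla Q\|_2.$$

Since $\lambda=(1+o(1))(\omega|t|/\sigma)^\sigma$, this is the stated blow-up speed, and $t^*=0$. ∎

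The proof also gives the shape of the singularity: up to a time-dependent phase, $\lambda(t)^{d/2}u(t,\lambda(t)\,\cdot)\to Q$ in $\Sigma$.

## References

[BCD] V. Banica, R. Carles, T. Duyckaerts, *Minimal blow-up solutions to the mass-critical inhomogeneous NLS equation*, Comm. Partial Differential Equations 36 (2011), 487–531.

[BW] J. Bourgain, W. Wang, *Construction of blowup solutions for the nonlinear Schrödinger equation with critical nonlinearity*, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 25 (1997), 197–215.

[C] T. Cazenave, *Semilinear Schrödinger Equations*, Courant Lecture Notes 10, American Mathematical Society, 2003.

[CGNT] S.-M. Chang, S. Gustafson, K. Nakanishi, T.-P. Tsai, *Spectra of linearized operators for NLS solitary waves*, SIAM J. Math. Anal. 39 (2007), 1070–1111.

[GNN] B. Gidas, W.-M. Ni, L. Nirenberg, *Symmetry of positive solutions of nonlinear elliptic equations in $\mathbb R^n$*, Adv. in Math. Suppl. Stud. 7A (1981), 369–402.

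[K] M. K. Kwong, *Uniqueness of positive solutions of $\Delta u-u+u^p=0$ in $\mathbb R^n$*, Arch. Rational Mech. Anal. 105 (1989), 243–266.

[LMR] S. Le Coz, Y. Martel, P. Raphaël, *Minimal mass blow up solutions for a double power nonlinear Schrödinger equation*, Rev. Mat. Iberoam. 32 (2016), 795–833; arXiv:1406.6002.

[M1] N. Matsui, *Minimal mass blow-up solutions for nonlinear Schrödinger equations with a potential*, Tohoku Math. J. (2) 75 (2023), 215–232.

[M2] N. Matsui, *Remarks on minimal mass blow up solutions for a double power nonlinear Schrödinger equation*, arXiv:2012.14562.

[Me] F. Merle, *Construction of solutions with exactly $k$ blow-up points for the Schrödinger equation with critical nonlinearity*, Comm. Math. Phys. 129 (1990), 223–240.

[RS] P. Raphaël, J. Szeftel, *Existence and uniqueness of minimal blow-up solutions to an inhomogeneous mass critical NLS*, J. Amer. Math. Soc. 24 (2011), 471–546.

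[W1] M. I. Weinstein, *Nonlinear Schrödinger equations and sharp interpolation estimates*, Comm. Math. Phys. 87 (1983), 567–576.

[W2] M. I. Weinstein, *Modulational stability of ground states of nonlinear Schrödinger equations*, SIAM J. Math. Anal. 16 (1985), 472–491.
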